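# THE OPTIMAL CONVERGENCE RATE FOR MARKOV CHAINS UNDER DRIFT, MINORIZATION AND STRONG APERIODICITY

Claude

*Autonomous unpublished manuscript*

Baxendale bounded the rate of $V$-uniform convergence of a Markov chain in terms of the four constants in a drift, a minorization and an aperiodicity condition. We determine the best possible bound of this kind, for all values of the constants and without reversibility. It is described by the fixed point of a contraction acting on convex subsets of the plane. We also give an elementary formula for the optimal spectral gap which is correct up to absolute constants over the whole parameter range, and we find the exact leading term in three limiting regimes. The explicit estimates come from a version of Kendall's theorem for increments with a bounded hazard rate.

**1. Introduction.** Let $P$ be the transition kernel of a Markov chain on a measurable space $(S,\mathcal B)$. Fix constants $0<\beta\le\varepsilon\le1$, with $\beta<1$, and $0<\lambda<1\le K<\infty$. We work under the hypotheses of Baxendale [1], whose $\tilde\beta$ is our $\varepsilon$.

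(A1) *Minorization.* For some $C\in\mathcal B$ and some probability measure $\nu$, we have $P(x,\cdot)\ge\varepsilon\nu$ for all $x\in C$.

(A2) *Drift.* For some measurable $V:S\to[1,\infty)$, we have $PV\le\lambda V$ off $C$ and $PV\le K$ on $C$.

(A3) *Strong aperiodicity.* $\varepsilon\nu(C)\ge\beta$.

Theorem 1.1 of [1] provides an explicit $\rho<1$ and, for each $\gamma\in(\rho,1)$, an explicit $M$, such that the chain has a unique invariant probability $\pi$, with $\pi(V)<\infty$, and

$$\sup_{|g|\le V}|P^ng(x)-\pi(g)|\le MV(x)\gamma^n\qquad(x\in S,\ n\ge0).\tag{1}$$

For a given chain let $\rho_V$ be the infimum of the $\gamma$ for which (1) holds with some $M$. Put

$$\rho_*=\rho_*(\beta,\varepsilon,\lambda,K)=\sup\{\rho_V:\text{(A1)–(A3) hold}\}.$$

No $\rho$ smaller than $\rho_*$ can serve in Baxendale's theorem. Our first result identifies $\rho_*$ and shows that it does serve.

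THEOREM 1.1. *We have $\rho_*=1/r_*$, where $r_*>1$ is defined in Section 2.1. If $\rho_*<\gamma<1$, then every chain satisfying* (A1)–(A3) *satisfies* (1) *with the constant $M=M(\gamma,\beta,\varepsilon,\lambda,K)$ given there.*

The definition of $r_*$ involves a fixed point and a minimization, so its size is not apparent. To describe it, put

$$a=1+\frac{\log[(K-\beta)/(1-\beta)]}{\log\lambda^{-1}},\qquad m=\beta+(1-\beta)a,\qquad \hat\beta=\max\Big\{\beta,\frac{1-\lambda K}{4(1-\lambda)}\Big\},$$

$$\Lambda=\log\Big(e+\frac1{(1-\beta)a}\Big),\qquad \Delta=\frac1{m^2}\min\Big\{1-\lambda,\ \frac{\hat\beta\varepsilon\Lambda}{a}\Big\}.$$

THEOREM 1.2. *Under* (A1)–(A3), *inequality* (1) *holds for $\rho<\gamma<1$ with the explicit $\rho$ and $M$ of Section 2.2. There is an absolute constant $c_0$ such that, for all $\beta,\varepsilon,\lambda,K$,*

$$\frac{\Delta}{100}\le1-\rho\le1-\rho_*\le c_0\Delta.$$

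In the usual case $\beta\le1/2$, $\lambda K\ge1$, the optimal gap therefore has order $\min\{(1-\lambda)a^{-2},\ \beta\varepsilon a^{-3}\}$. The last theorem gives sharp constants.

THEOREM 1.3. (i) *Fix $\lambda$ and $K$ with $\lambda K\ge1$. Let $k=1+\lfloor\log K/\log\lambda^{-1}\rfloor$ and $s=(K\lambda^{k-1}-1)/(\lambda^{-k}-1)$. As $\beta\to0$, uniformly in $\varepsilon\in[\beta,1]$,*

$$1-\rho_*\sim\frac{1-\cos(2\pi/k)}{(1+s)k}\,\beta\varepsilon.$$

(ii) *If the four constants vary so that $\beta\to0$, $a\to\infty$ and $\beta\varepsilon=o(a(1-\lambda))$, then, with $\rho$ as in Theorem 1.2,*

$$1-\rho\sim1-\rho_*\sim2\pi^2\beta\varepsilon/a^3.$$

(iii) *Let $\varepsilon=1$ and fix $\beta$ and $K>1$. As $\lambda\to1$,*

$$1-\rho_*\sim2\pi^2(1-\lambda)^3\min_{0<q\le1-\beta}\frac{1-q}{q^2\log^3(1+(K-1)/q)}.$$

Computable rates under (A1)–(A3) go back to Meyn and Tweedie [9]. Baxendale improved them through a quantitative form of Kendall's renewal theorem, which Bednorz [2] then sharpened. Qin and Hobert [11] initiated the systematic study of optimal bounds. For fixed $\lambda$ and $K$, the gaps guaranteed in [1] and [2] are $O(\beta\varepsilon^3)$, whereas Theorem 1.2 guarantees order $\beta\varepsilon$. Section 7 contains a fuller comparison.

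As in [1], we study the zeros of $1-b(z)$, where $b$ generates the regeneration time $T$. For Theorem 1.1 we attach a planar convex set to each zero, and we rebuild a chain from each such set. For the explicit bounds we use the fact that the hazard rate of $T$ is at most $\varepsilon$. This prevents $T$ from concentrating near a lattice of span much larger than $\varepsilon\mathbf ET$.

**2. Formulas for $\rho$ and $M$.** Write $R=\lambda^{-1}$ and $\delta=\log R$. For $B\ge1$ let $\mathcal P_B$ be the set of probability laws $w=(w_n)_{n\ge1}$ with $\sum w_nR^{n-1}\le B$. For $1\le r\le R$ put

$$\omega(r)=(1-\varepsilon)\max\Big\{\sum w_nr^n:w\in\mathcal P_{B_0}\Big\},\qquad B_0=\frac{K-\varepsilon}{1-\varepsilon},$$

with $\omega=0$ if $\varepsilon=1$. Since $r^n$ is a nondecreasing concave function of $R^{n-1}$, the maximum is attained by the law $w^0$ on two consecutive integers with $\sum w^0_nR^{n-1}=B_0$. Let

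$$R_0=\sup\{r\in[1,R]:\omega(r)<1\}.$$

In both theorems, with $r=1/\gamma$,

$$M=\frac1{1-r\lambda}\Big(1+\frac{rK}{1-\omega(r)}\Big)\Big(1+\frac{rK}{(1-\omega(r))\,d}\Big).\tag{2}$$

Only the value of $d$ differs.

2.1. *Formulas for Theorem 1.1.* Call $(A,B)\in[1,\infty)^2$ *admissible* if

$$\beta+(\varepsilon-\beta)A+(1-\varepsilon)B\le K.$$

For $1<|z|<R_0$ and a nonempty compact convex set $F\subset\mathbf C$, define

$$W_B(F)=\Big\{\sum_{n\ge1}w_nz^ny_n:\ w\in\mathcal P_B,\ y_n\in F\Big\}.$$

This set is convex. It is compact by a diagonal argument, since $w_n|z|^n\le BR(|z|/R)^n$. For admissible $(A,B)$, the map $F\mapsto\varepsilon+(1-\varepsilon)W_B(F)$ preserves inclusion and has Lipschitz constant at most $\omega(|z|)<1$ in the Hausdorff metric. Its iterates therefore converge to the unique solution of

$$F=\varepsilon+(1-\varepsilon)W_B(F).\tag{3}$$

Let $Z$ be the set of $z$ with $1<|z|<R_0$ such that, for some admissible $(A,B)$, this solution satisfies

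$$\varepsilon\in\beta zF+(\varepsilon-\beta)W_A(F).\tag{4}$$

Then

$$r_*=\inf\big(\{|z|:z\in Z\}\cup\{R_0\}\big).$$

For $1<r<r_*$ take

$$r'=\frac{r+r_*}2,\qquad L=\frac{r'K}{(r'-1)(1-\omega(r'))},\qquad d=(r-1)\Big(\frac{r-1}{2rL}\Big)^{(rr'-1)/(r'-r)}.$$

For computation one may use the support function $h(t)=\max_{y\in F}\Re(e^{it}y)$. With $\theta=\arg z$, equation (3) becomes

$$h(t)=\varepsilon\cos t+(1-\varepsilon)\max_{w\in\mathcal P_B}\sum w_n|z|^nh(t+n\theta).$$

When $\varepsilon=1$ we have $F=\{1\}$, and (4) is a linear feasibility problem.

2.2. *Formulas for Theorem 1.2.* Put

$$\ell(r)=\beta r+(1-\beta)r^a,\qquad \sigma=\min\{\delta,\ a^{-1}\log(1+\varepsilon/2)\},$$

$$\beta_0=\min\{\hat\beta,\tfrac1{20}\},\qquad p_0=\max\{2,\ \tfrac12+(1+5\beta_0)m\},$$

$$\kappa=\min\Big\{\beta_0\Big(1-\cos\frac{2\pi}{p_0}\Big),\ \frac{\sigma}{10\varepsilon m}\Big\}.$$

Let $r_1>1$ solve $\ell(r_1)=1+\varepsilon\kappa/(1+\kappa)$, and let $r_2=\min\{2,R,(8(1-\beta)a)^{-1/a}\}$. Then

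$$\rho=1/\max\{r_1,r_2\}.$$

The number $r_2$ matters only when $\beta>7/8$. In (2) take

$$d=\min\Big\{\kappa-\frac{\ell(r)-1}{\varepsilon+1-\ell(r)},\ \frac{\log r}{80\varepsilon}\Big\}\quad\text{if }r<r_1,\qquad d=\frac{r-1}5\quad\text{if }r_1\le r<r_2.$$

**3. Kendall's theorem with a bounded hazard rate.** Let $T$ take values in the positive integers. Write $b_n=\mathbf P(T=n)$ and $b(z)=\mathbf Ez^T$, so that the associated renewal sequence has generating function $1/(1-b(z))$. In this section $r>1$, and $\varepsilon,m,\Sigma$ are any finite constants with

$$b_n\le\varepsilon\mathbf P(T\ge n)\ \text{ for all }n,\qquad\varepsilon\mathbf ET\le m,\qquad\mathbf E[T^2r^T]\le\Sigma.\tag{5}$$

Summing the first inequality gives $1\le\varepsilon\mathbf ET\le m$. Define

$$G(\theta)=\mathbf E[1-\cos\theta T],\qquad G_r(\theta)=\mathbf E[r^T(1-\cos\theta T)]\ge G(\theta).$$

THEOREM 3.1. *Assume* (5), *and suppose that $G(\theta)\ge\beta_0(1-\cos\theta)$ for all $\theta$, where $0<\beta_0\le1/20$. Define $p_0$ from $\beta_0$ and $m$ as in Section 2.2, and let*

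$$\kappa=\min\Big\{\beta_0\Big(1-\cos\frac{2\pi}{p_0}\Big),\ \frac1{20m^2},\ \frac1{4\varepsilon^2\Sigma}\Big\}.$$

*If $b(r)-1<\kappa$, then $z=1$ is the only zero of $1-b$ in $|z|\le r$, and*

$$|1-b(z)|\ge\min\Big\{\kappa-(b(r)-1),\ \frac{\log r}{80\varepsilon}\Big\}\qquad(|z|=r).\tag{6}$$

We treat each $\theta\in(0,\pi]$ according to the size of the period $p=2\pi/\theta$. Concavity of the sine gives

$$1-\cos(y/t)\ge(1-\cos y)/t^2\qquad(0\le y\le\pi,\ t\ge1).\tag{7}$$

In particular, $1-\cos(\pi/(6m))\ge0.13/m^2$.

LEMMA 3.1. *Assume* (5). *Then*

$$G(\theta)\ge\varphi(p):=\Big(1-\cos\frac\pi p\Big)\Big(1-\frac m{p-1/2}\Big).$$

*If $6m\le p\le3m/\varepsilon$, then also $G(\theta)\ge1/(20m^2)$.*

PROOF. The hazard bound gives $\mathbf P(T\in I)\le\varepsilon\,\mathbf E\,\#(I\cap[1,T])$ for every set $I$ of integers. Let $D$ be the distance from $T$ to $p\mathbf Z$, so that $\cos\theta T=\cos\theta D$. For $0<y\le p/2$, at most $T/(p-y)$ of the intervals $(jp-y,jp+y)$, $j\ge1$, meet $[1,T]$.

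When $y=1/2$, each interval contains at most one integer, and the interval with $j=0$ contains no positive integer. Hence $\mathbf P(D<1/2)\le m/(p-1/2)$, which proves the first claim.

For general $y$, each interval contains at most $2y+1$ integers, and the one with $j=0$ contains at most $y$ positive integers. Taking $y=p/(12m)$ and $6m\le p\le3m/\varepsilon$, we get

$$\mathbf P(D<y)\le\varepsilon y+\frac{(2y+1)m}{p-y}\le\frac14+\frac13\cdot\frac{12}{11}=\frac{27}{44}.$$

Thus $G(\theta)\ge\frac{17}{44}(1-\cos(\pi/(6m)))\ge1/(20m^2)$. □

LEMMA 3.2. *Assume* (5). *If $p\ge3m/\varepsilon$ and $G_r(\theta)\le\min\{1/20,\ 1/(4\varepsilon^2\Sigma)\}$, then $\Im b(re^{i\theta})\ge\theta/(80\varepsilon)$.*

PROOF. For $y\ge\pi$ we have $|\cos(y/2)|\le\min\{1,(y-\pi)/2\}\le y/5$. Put $b_n'=b_n\cos^2(n\theta/2)\mathbf 1_{\{n\theta\le\pi\}}$. Since $\theta\mathbf ET\le2\pi/3$,

$$\sum b_n'\ge1-\frac{G(\theta)}2-\frac{\theta\mathbf ET}5\ge1-\frac1{40}-\frac{2\pi}{15}>0.556.$$

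Since $b_j'\le\varepsilon$,

$$\sum_n nb_n'\ge\frac1\varepsilon\sum_nb_n'\sum_{j\le n}b_j'\ge\frac{(\sum b_n')^2}{2\varepsilon}\ge\frac{0.154}\varepsilon.$$

As $\sin y\ge y\cos^2(y/2)$ on $[0,\pi]$, it follows that $\mathbf E[r^T\sin\theta T;\,\theta T\le\pi]\ge0.154\,\theta/\varepsilon$. On the other hand, the Cauchy–Schwarz inequality gives

$$\mathbf E[r^T|\sin\theta T|;\,\theta T>\pi]\le\frac\theta5\,\mathbf E\big[2r^TT|\sin(\theta T/2)|\big]\le\frac\theta5\sqrt{2G_r(\theta)\Sigma}\le0.1415\,\frac\theta\varepsilon.$$

Subtracting proves the lemma. □

PROOF OF THEOREM 3.1. We first show that $G(\theta)\ge\kappa$ whenever $p\le3m/\varepsilon$. For $p\le p_0$ this follows from the hypothesis on $G$, and for $p\ge6m$ it is Lemma 3.1. On $[p_0,6m]$ both factors of $\varphi$ are positive and log-concave in $1/p$, so $\varphi$ is smallest at an endpoint. By (7),

$$\varphi(p_0)\ge\frac{1-\cos(2\pi/p_0)}4\cdot\frac{5\beta_0}{1+5\beta_0}\ge\kappa,\qquad\varphi(6m)\ge\frac{0.13}{m^2}\cdot\frac9{11}\ge\kappa.$$

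Now let $z=re^{i\theta}$ and $\eta=\log r$. By symmetry assume $0\le\theta\le\pi$. We have

$$\Re(1-b(z))=G_r(\theta)-(b(r)-1).\tag{8}$$

If $G_r(\theta)\ge\kappa$, this gives (6). If $G_r(\theta)<\kappa$ and $\theta>\eta$, then $p>3m/\varepsilon$, and Lemma 3.2 gives (6). Finally, suppose $\theta\le\eta$. From

$$\eta/\varepsilon\le\eta\mathbf ET\le b(r)-1<1/(4\varepsilon^2\Sigma)$$

we get $G_r(\theta)\le\eta^2\Sigma/2\le\eta/(8\varepsilon)$. Then (8) gives $|1-b(z)|\ge7\eta/(8\varepsilon)$.

The hypotheses persist when $r$ is decreased, so there are no zeros in $1<|z|\le r$. The hypothesis on $G$ excludes zeros other than $1$ on $|z|=1$, and $|b(z)|<1$ for $|z|<1$. □

**4. Proof of Theorem 1.1.**

4.1. *The regeneration time.* We use Nummelin's splitting [10] in the following form. Let $Q=P-\varepsilon\mathbf 1_C\otimes\nu$. Let $\tilde P$ be the Markov kernel with $Q=(1-\varepsilon\mathbf 1_C)\tilde P$, taking $\tilde P=P$ if $\varepsilon=1$. Write $\mathbf E^x$ and $\tilde{\mathbf E}^x$ for expectations under the two kernels, and $\tau$ for the first time $n\ge1$ at which the chain is in $C$.

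Run a $\tilde P$-chain $(\tilde X_n)_{n\ge1}$ with $\tilde X_1\sim\nu$. Let $U_1<U_2<\cdots$ be the times of its visits to $C$, and put $U_0=0$. Let $N$ be independent of the chain, with $\mathbf P(N=j)=\varepsilon(1-\varepsilon)^{j-1}$ for $j\ge1$. Put

$$T=U_N,\qquad\xi=U_N-U_{N-1}.$$

Then $\mathbf P(T\ge n)=\nu Q^{n-1}1$ and $b_n=\varepsilon\nu Q^{n-1}\mathbf 1_C$. Consequently $b_n\le\varepsilon\mathbf P(T\ge n)$ and $b_1\ge\beta$. The next two propositions are proved in the Appendix.

PROPOSITION 4.1. *Assume* (A1)–(A3).

(i) *There is an admissible pair $(A,B)$ with the following properties. First, $\tilde{\mathbf E}^xR^{\tau-1}\le B$ for $x\in C$. Second, $\varepsilon$ times the law of $(U_1,\tilde X_{U_1})$ equals $\beta\chi_0+(\varepsilon-\beta)\chi$, where $\chi_0$ is a probability on $\{1\}\times C$ and $\chi$ is a probability on $\mathbf N\times C$ with first marginal in $\mathcal P_A$.*

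(ii) *For $1\le r\le R$ we have $\varepsilon r+\omega(r)\le\ell(r)$ and, whenever the denominator is positive,*

$$b(r)-1\le\frac{\ell(r)-1}{\varepsilon r+1-\ell(r)}.$$

(iii) *We have $\mathbf ER^{\xi-1}\le K$ and $\mathbf E\xi=\varepsilon\mathbf ET\le m$. Moreover, $\mathbf E[1-\cos\theta\xi]\le4G(\theta)$ and $G(\theta)\ge\hat\beta(1-\cos\theta)$.*

PROPOSITION 4.2. *Assume* (A1)–(A3) *and let $1<r<R_0$. Then $b(r)\le rK/(1-\omega(r))$. Suppose that $1$ is the only zero of $1-b$ in $|z|\le r$ and that $|1-b|\ge d>0$ on $|z|=r$. Then there is a unique invariant probability $\pi$, it satisfies $\pi(V)<\infty$, and* (1) *holds with $\gamma=1/r$ and $M$ as in* (2).

4.2. *Lower bound on $\rho_*$.* If $zPf=f$, where $z\ne1$, $f\ne0$ and $f/V$ is bounded, then $\pi(f)=0$ and hence $\rho_V\ge1/|z|$. We use this repeatedly.

We first show that

$$\rho_*\ge1/R_0\ge\max\{\lambda,1-\varepsilon\}.\tag{9}$$

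The second inequality holds because $\omega(r)\ge(1-\varepsilon)r$. For the first we adapt an example from [11]. Take $S=\{*,0,1,2,\dots\}$, $C=\{*,0\}$, $V(*)=1$ and $V(j)=R^j$. The state $*$ is absorbing and carries $\nu$, and each $j\ge1$ moves to $j-1$. From $0$ the chain moves to $*$ with probability $\varepsilon$ and to $n-1$ with probability $(1-\varepsilon)w_n^0$.

Conditions (A1)–(A3) hold. Taking $g=\mathbf 1_{\{*\}}$ and $x=n$ in (1) shows that $\rho_V\ge\lambda$. If $R_0<R$, then $\omega(R_0)=1$, and the function $f(*)=0$, $f(j)=R_0^j$ satisfies $R_0Pf=f$. This proves (9).

Next let $z\in Z$, with corresponding $A,B,F$. By (4),

$$\varepsilon=\beta zy_0+(\varepsilon-\beta)\sum w_nz^ny_n$$

for some $w\in\mathcal P_A$ and $y_0,y_1,\ldots\in F$. By (3), for each $y\in F$ we can choose $w(y)\in\mathcal P_B$ and points $\phi_n(y)\in F$ with

$$y=\varepsilon+(1-\varepsilon)\sum w_n(y)z^n\phi_n(y).$$

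Let $F_0\subset F$ be a countable set which contains all the $y_n$ and is closed under all the $\phi_n$. Take

$$S=F_0\times\{0,1,\dots\},\qquad C=F_0\times\{0\},\qquad V(y,j)=R^j.$$

For $j\ge1$ the state $(y,j)$ moves to $(y,j-1)$. From $(y,0)$ the chain moves

- to $(y_0,0)$ with probability $\beta$;
- to $(y_n,n-1)$ with probability $(\varepsilon-\beta)w_n$;
- to $(\phi_n(y),n-1)$ with probability $(1-\varepsilon)w_n(y)$.

Here and below, probabilities of coinciding moves are added. The first two kinds of move define $\varepsilon\nu$, giving (A1) and (A3). Admissibility gives (A2). The two displayed identities show that $f(y,j)=z^jy$ satisfies $z\nu(f)=1$ and $zPf=f$. Hence $\rho_*\ge1/|z|$.

Thus $\rho_*\ge1/r_*$. Since $\rho_*<1$, by [1] or by Section 5.1, we also have $r_*>1$.

4.3. *Upper bound on $\rho_*$.* Consider any chain satisfying (A1)–(A3), and suppose that $b(z)=1$ with $1<|z|<R_0$. We claim that $z\in Z$.

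Take $(A,B)$ from Proposition 4.1. Let $0=\tau_0<\tau_1<\cdots$ be the times of the visits to $C$ of a chain started at $x\in C$, and put

$$f(x)=\varepsilon\sum_{j\ge0}(1-\varepsilon)^j\,\tilde{\mathbf E}^xz^{\tau_j}.$$

Then $|f|\le\varepsilon/(1-\omega(|z|))$, and the strong Markov property gives

$$f(x)=\varepsilon+(1-\varepsilon)\tilde{\mathbf E}^x[z^\tau f(\tilde X_\tau)],\qquad1=b(z)=\mathbf E[z^{U_1}f(\tilde X_{U_1})].$$

Let $F'$ be the closed convex hull of $f(C)$. Conditioning on $\tau$ in the first identity shows that $F'\subset\varepsilon+(1-\varepsilon)W_B(F')$. Iterating this inclusion gives $F'\subset F$, where $F$ solves (3). The second identity and Proposition 4.1(i) now give (4), which proves the claim.

Since $b_1>0$ excludes zeros other than $1$ in the closed unit disc, the function

$$c(z)=\frac{1-b(z)}{1-z}=\sum_{n\ge0}\mathbf P(T>n)z^n$$

has no zeros in $|z|<r_*$.

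Let $1<r<r_*$, and take $r'$ and $L$ from Section 2.1. By Proposition 4.2, $c(r')<L$, so $u=\log(L/|c|)$ is positive and harmonic in $|z|<r'$. On $|z|=1/r$ we have $|c(z)|\ge(r-1)/(2r)$. Harnack's inequality gives

$$\frac{u(re^{i\theta})}{u(r^{-1}e^{i\theta})}\le\frac{r'+r}{r'-r}\cdot\frac{r'-r^{-1}}{r'+r^{-1}}\le\frac{rr'-1}{r'-r}.$$

As $L\ge1$, it follows that $|1-b(z)|\ge(r-1)|c(z)|\ge d$ on $|z|=r$. Proposition 4.2 completes the proof. □

**5. Proof of Theorem 1.2.**

5.1. *The explicit rate.* Note that $1\le m\le a$ and $a\sigma\le\log(3/2)$. Hence

$$m\eta\le\ell(e^\eta)-1\le\tfrac54m\eta\quad(0\le\eta\le\sigma),\qquad\ell(e^\sigma)\le1+\varepsilon/2.\tag{10}$$

The first inequality holds for all $\eta\ge0$. Proposition 4.1(ii) gives $e^\sigma\le R_0$ and $b(e^\sigma)-1\le5m\sigma/(2\varepsilon)$. For $y\ge0$ we have $y^2e^{y/8}\le ye^{y/2}\le e^y-1$. Taking $y=\sigma T$, we obtain

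$$\mathbf E[T^2r^T]\le\Sigma:=\frac{5m}{2\varepsilon\sigma}\qquad(1\le r\le e^{\sigma/8}).\tag{11}$$

Since $\sigma\le\varepsilon/(2m)$, we have $1/(4\varepsilon^2\Sigma)=\sigma/(10\varepsilon m)\le1/(20m^2)$. So the two definitions of $\kappa$ agree. Also $\log r_1\le\varepsilon\kappa/m\le\sigma/10$. For $1<r<r_1$,

$$b(r)-1\le\frac{\ell(r)-1}{\varepsilon+1-\ell(r)}<\kappa.$$

By Proposition 4.1(iii), Theorem 3.1 applies. Proposition 4.2 then gives (1) with the stated $d$.

Now suppose $1<r<r_2$. Then $1-\varepsilon\le1-\beta<1/8$, and

$$\ell(r)-r\le(1-\beta)ar^a(r-1)\le(r-1)/8.$$

Hence $\varepsilon r+1-\ell(r)\ge5/8$. Proposition 4.1(ii) gives $r<R_0$ and $c(r)\le9/5$. Since $c$ has nonnegative coefficients and $c(0)=1$, we get $|c(z)|\ge2-c(r)\ge1/5$ for $|z|\le r$. Proposition 4.2 applies with $d=(r-1)/5$.

It remains to compare $1-\rho$ with $\Delta$. Since $p_0\le2m$ and $\beta_0\ge\hat\beta/20$, inequality (7) shows that the first term of $\kappa$ is at least $\hat\beta/(10m^2)$. Also $\sigma\ge\min\{1-\lambda,\ 0.4\,\varepsilon/a\}$ and $\kappa\le1/20$. By (10),

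$$\log r_1\ge\frac{4\varepsilon\kappa}{5m(1+\kappa)}\ge\frac1{33m^2}\min\Big\{1-\lambda,\frac{\hat\beta\varepsilon}a\Big\}\ge\frac\Delta{33\Lambda}.$$

Put $y=(1-\beta)a$. If $y\ge1/16$, then $\Lambda<3$ and $\log r_1\ge\Delta/99$. If $y<1/16$, then $(8y)^{-5}\ge2/y\ge e+1/y$, so

$$\log r_2\ge\min\{\log2,\ \delta,\ \Lambda/(5a)\}\ge\Delta/5.$$

Since $\Delta\le1$ and $1-e^{-t}\ge t/(1+t)$, both cases give $1-\rho\ge\Delta/100$.

5.2. *Nearly periodic chains.* Let $\psi(z)=\sum_{n=2}^{n_0}w_nz^n$ be a probability generating function with

$$\beta+(1-\beta)\psi(R)/R\le K.$$

Take $S=\{*,0,\dots,n_0-1\}$, $C=\{*,0\}$, $V(*)=1$ and $V(j)=R^j$. Each $j\ge1$ moves to $j-1$. From either point of $C$, the chain moves to $*$ with probability $\beta$ and to $n-1$ with probability $(\varepsilon-\beta)w_n$. With probability $(1-\varepsilon)w_n$, it moves to $n-1$ if it is at $0$, and to $n-2$ if it is at $*$. The shorter excursion from $*$ cancels the delay incurred on entering $*$.

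Conditions (A1)–(A3) hold. Put

$$f(j)=z^j,\qquad f(*)=\psi(z)\,\frac{\varepsilon-\beta+(1-\varepsilon)/z}{1-\beta z}.$$

Direct substitution shows that $zPf=f$ provided that

$$\psi(z)\Big(1-\frac{uv(1-z)}{1-uz}\Big)=1\tag{12}$$

holds with $(u,v)=(\beta,\varepsilon)$.

A chain satisfying (A1) and (A3) with $(1-q,1)$ in place of $(\beta,\varepsilon)$, where $q\le1-\beta$, also satisfies them with $(\beta,\varepsilon)$: pass to a suitable part of $\nu$. Taking $\psi(z)=z^k$, we conclude that $\rho_*\ge1/|z|$ for every root $z\ne1$ of

$$(1-q)z+qz^k=1,\tag{13}$$

provided that $k\ge2$, $0<q\le1-\beta$ and $q(R^{k-1}-1)\le K-1$. The family (13) is the one used in Section 3.1 of [1].

LEMMA 5.1. *Let $k\ge2$ be an integer.*

(i) *There is an absolute constant $u_0\in(0,1)$ with the following property. If $0<u\le u_0$, $0<v\le1$, $0\le s\le1$ and $\psi(z)=(1-s)z^k+sz^{2k}$, then* (12) *has a root with*

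$$0<\log|z|=(1+O(u))\,uv\,\frac{1-\cos(2\pi/k)}{(1+s)k}.$$

*The implied constant is absolute.*

(ii) *For $0<q<1$, equation* (13) *has a root with*

$$0<\log|z|\le\frac3{2k}\log\Big(1+\frac{4\pi^2}{q^2k^2}\Big).$$

*If $qk\ge2\pi$, this root satisfies $\log|z|\le4\pi^2(1-q)/((2k-1)q^2k^2)$.*

PROOF. (i) Let $z_0=e^{2\pi i/k}$, $h=|1-z_0|\in[4/k,2]$ and $\mu=(1+s)k$. Write $z=z_0e^\zeta$ with $|\zeta|\le2uvh/k$. For small $u$,

$$\log\psi(z)=\mu\zeta+O(u^2v^2h^2),\qquad\frac{1-z}{1-uz}=\frac{1-z_0}{1-u}+O(uh^2).$$

Let $\Psi(\zeta)$ be the principal logarithm of the left side of (12). Then

$$\zeta-\frac{\Psi(\zeta)}\mu=\frac{uv}\mu\Big[\frac{1-z_0}{1-u}+O(uh^2)\Big].$$

For small $u$ this continuous map sends the disc $|\zeta|\le2uvh/k$ into itself, so it has a fixed point. Take real parts there and use $\Re(1-z_0)=h^2/2$.

(ii) Put $u=1-q$. We first find a root $z=re^{i\theta}$ with $0<\theta\le2\pi/k$. For $k=2$ take $z=-1/q$. For $k\ge3$ and $\pi/(k-1)<\theta<2\pi/k$, the numbers

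$$x=\frac{\sin k\theta}{\sin(k-1)\theta},\qquad y=-\frac{\sin\theta}{\sin(k-1)\theta}$$

are positive and satisfy $xe^{i\theta}+ye^{ik\theta}=1$. Across this interval, $q(x/u)^k/y$ passes from $\infty$ to $0$. Where it equals $1$, take $r=x/u$.

Necessarily $r>1$, and

$$q^2r^{2k}=|1-uz|^2\le(1-ur)^2+ur(2\pi/k)^2.$$

If $ur\le1$, then $r^{2k-1}\le1+4\pi^2u/(qk)^2$, which gives both bounds. If $ur>1$, then $qr^k\le r(\log r+2\pi/k)$. With $t=k\log r$, this implies

$$e^{t/2}\le\frac{t+2\pi}{qk}\le\frac{2\pi}{qk}\,e^{t/6}.$$

Hence $t\le3\log(2\pi/(qk))$. This gives the first bound and forces $qk<2\pi$. □

5.3. *Optimality of $\Delta$.* We write $\lesssim$ for inequality up to an absolute constant. Each root above gives $1-\rho_*\le\log|z|$. We treat the two terms of $\Delta$ in turn.

*First term: $1-\rho_*\lesssim(1-\lambda)/m^2$.* For $m\le2$ use (9). For $m>2$, by Lemma 5.1(ii), it suffices to find an allowed pair $(q,k)$ in (13) with $qk\ge m/4$ and $1/k\le2(1-\lambda)$.

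If $\delta(a-1)\ge1$, take $q=1-\beta$ and $k=\lfloor a\rfloor$. Then $qk\ge m-1$ and $1/k\le2/a\le2\delta/(1+\delta)\le2(1-\lambda)$.

If $\delta(a-1)<1$, then $\delta<1$. Take $q=\delta(m-1)/2$ and $k=1+\lfloor1/\delta\rfloor$. This pair is allowed, since $q\le1-\beta$ and

$$q(R^{k-1}-1)\le\delta(m-1)\le(1-\beta)(R^{a-1}-1)=K-1.$$

It satisfies $qk\ge(m-1)/2$ and $1/k\le\delta\le2(1-\lambda)$.

*Second term: $1-\rho_*\lesssim\hat\beta\varepsilon\Lambda/(am^2)$.* Suppose first that $a\ge2$, and let $k=\lfloor a\rfloor$. If $\beta\le u_0$, Lemma 5.1(i) with $s=0$ gives $1-\rho_*\lesssim\beta\varepsilon/a^3$, which suffices. If $\beta>u_0$, then $\hat\beta\varepsilon\ge u_0^2$. Apply Lemma 5.1(ii) with $q=1-\beta$. With $y=(1-\beta)a$ we get

$$1-\rho_*\lesssim\frac1a\log\Big(1+\frac{16\pi^2}{y^2}\Big)\lesssim\frac\Lambda{a(1+y)^2}\le\frac\Lambda{am^2}.$$

Now suppose that $a<2$. Then $\beta'=(1-\lambda K)/(1-\lambda)$ lies in $(\beta,1]$ and satisfies $\beta'+(1-\beta')R=K$. It suffices to prove $1-\rho_*\lesssim\beta'\varepsilon$.

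- If $\beta'>u_0$, use (9).
- If $\beta'\le\min\{u_0,\varepsilon\}$, use the chain of Section 5.2 with $\beta'$ in place of $\beta$ and $\psi(z)=z^2$, and apply Lemma 5.1(i).
- If $\varepsilon<\beta'\le u_0$, use the states $*,0,1$ with the same $C$ and $V$, and let $\nu$ be concentrated at $*$. Put $P(0,*)=\beta'=1-P(0,1)$, $P(*,*)=\varepsilon=1-P(*,0)$ and $P(1,0)=1$. The function $f(j)=z^j$, $f(*)=(1-\varepsilon)z/(1-\varepsilon z)$ satisfies $zPf=f$ when (12) holds with $\psi(z)=z^2$ and $(u,v)=(\varepsilon,\beta')$. Apply Lemma 5.1(i) again. □

**6. Proof of Theorem 1.3.** We begin with a remark used in (i) and (iii). Suppose that $0<\eta_0\le\sigma/8$ and $e^{-\eta_0}<\rho_*$. By Proposition 4.2, some chain has $b(z)=1$ at a point $z=re^{i\theta}$ with $0<\eta=\log r\le\eta_0$ and $0<\theta\le\pi$. By (8) and (11),

$$\beta(1-\cos\theta)\le G(\theta)\le G_r(\theta)=b(r)-1\le\eta\mathbf ET+\eta^2\Sigma/2.\tag{14}$$

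*Proof of* (i). Here $k\ge2$ and $0\le s<1$, and $\psi(z)=(1-s)z^k+sz^{2k}$ satisfies $\psi(R)/R=K$. Lemma 5.1(i) gives the required upper bound on $1-\rho_*$.

Conversely, take any sequence of parameters with $\beta\to0$, and any $t>\liminf(1-\rho_*)/(\beta\varepsilon)$. The quantities $m$, $\varepsilon/\sigma$ and $\varepsilon^2\Sigma$ stay bounded. Along a subsequence the remark applies with $\eta_0=t\beta\varepsilon$, and (14) becomes

$$\beta(1-\cos\theta)\le G_r(\theta)\le t\beta\,\mathbf E\xi+O(\beta^2).\tag{15}$$

In particular $G_r(\theta)\to0$. Since $\Im b(z)=0$, Lemmas 3.1 and 3.2 force $p\le6m$ eventually. So $\theta$ stays away from zero.

Because $\mathbf ER^{\xi-1}\le K$, we can pass to a further subsequence along which $\theta\to\theta_\infty\in(0,\pi]$ and $\xi\to\xi_\infty$ in law, with convergence of means and $\mathbf ER^{\xi_\infty-1}\le K$. Proposition 4.1(iii) shows that $\theta_\infty\xi_\infty\in2\pi\mathbf Z$ almost surely.

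Let $l\ge2$ be the least positive integer with $l\theta_\infty\in2\pi\mathbf Z$. Then $\theta_\infty\ge2\pi/l$, and $\xi_\infty$ is a positive multiple of $l$. Jensen's inequality gives $l\le\mathbf E\xi_\infty<k+1$. By (15),

$$t\ge\frac{1-\cos(2\pi/l)}{\mathbf E\xi_\infty}.$$

If $l=k$, then $\mathbf E\xi_\infty\le(1+s)k$. Indeed, at multiples of $k$ the convex function $R^{n-1}$ lies on or above the line through its values at $k$ and $2k$.

If $l<k$, then $k\ge3$, and it suffices to check that

$$\frac{\sin^2(\pi/(k-1))}{\sin^2(\pi/k)}\ge\frac{k+1}k.$$

For $k=3$ this is an equality. For $k\ge4$ the left side is at least $k/(k-1)$, because $y\cot y>1/2$ on $(0,\pi/3]$. In all cases $t\ge(1-\cos(2\pi/k))/((1+s)k)$, as required.

*Proof of* (ii). Lemma 5.1(i), with $k=\lfloor a\rfloor$ and $s=0$, gives $1-\rho_*\le(2\pi^2+o(1))\beta\varepsilon/a^3$.

In Section 2.2 we eventually have $\beta_0=\beta$, and $p_0\sim m\sim a$. The first term of $\kappa$ is therefore asymptotic to $2\pi^2\beta/a^2$. The second is at least a constant times $\min\{(1-\lambda)/(\varepsilon a),\ a^{-2}\}$, which is of larger order by hypothesis. Finally, $a\log r_1\to0$, so

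$$\log r_1\sim\varepsilon\kappa/m\sim2\pi^2\beta\varepsilon/a^3.$$

Since $1-1/r_1\le1-\rho\le1-\rho_*$, the claim follows.

*Proof of* (iii). Write $y(q)=\log(1+(K-1)/q)$. For the upper bound on $1-\rho_*$, apply the last assertion of Lemma 5.1 with $q$ fixed and $k=1+\lfloor y(q)/\delta\rfloor$.

Conversely, let $t>\liminf(1-\rho_*)/\delta^3$. Now $\sigma$ and $1/m$ have order $\delta$, and $\Sigma=O(\delta^{-2})$. Also $T=\xi$, so $\mathbf Ee^{\delta T}\le KR$. Along a subsequence the remark applies with $\eta_0=t\delta^3$, and gives

$$G_r(\theta)\le t\delta^2\,\mathbf E[\delta T]+O(\delta^4),\qquad\theta=O(\delta).\tag{16}$$

Split $G_r(\theta)=G'+G''$ according to whether $\theta T\le\pi$ or $\theta T>\pi$. We have $\Im b(z)=0$ and $\sin^2y\le2(1-\cos y)$. The Cauchy–Schwarz inequality therefore yields

$$\sin^2\theta\;\mathbf P(\theta T\le\pi/2)^2\le2G''\,\mathbf E[r^T;\,\theta T>\pi].\tag{17}$$

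Eventually the left side is at least $\beta^2\sin^2\theta$, while the right side is $O(\delta^2e^{-\pi\delta/(2\theta)})$. Hence $\theta/\delta$ stays away from zero.

Pass to a subsequence along which $\theta/\delta\to\vartheta\in(0,\infty)$ and $\delta T\to X$ in law, with convergence of means. Then $\mathbf Ee^X\le K$ and $q:=\mathbf P(X>0)\le1-\beta$. Since $G(\theta)\to0$, we have $\vartheta X\in2\pi\mathbf Z$ almost surely. Consequently

$$\mathbf P(\theta T\le\pi/2)\to1-q,\qquad\mathbf E[r^T;\,\theta T>\pi]\to q.$$

By (16) and (17), $q>0$ and $G''\ge\frac12\theta^2((1-q)^2/q+o(1))$. Directly, $G'\ge\frac12\theta^2(1-q+o(1))$. Adding these bounds and using (16), we get

$$t\,\mathbf EX\ge\frac{\vartheta^2(1-q)}{2q}.$$

By Jensen's inequality, $2\pi/\vartheta\le\mathbf E[X\mid X>0]\le y(q)$. Therefore $t\ge2\pi^2(1-q)/(q^2y(q)^3)$. Since $\delta\sim1-\lambda$, the proof is complete. □

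**7. Relationship to existing results.**

7.1. *Renewal bounds.* When only the four constants are known, the arguments of [1] and [2] apply Kendall's theorem using a lower bound on $b_1$ and bounds on the mean and generating function of $T$. For fixed $\lambda$, fixed $K>1$ and small $\varepsilon$, these bounds are also satisfied by $\beta z+(1-\beta)z^k$ with $k$ of order $1/\varepsilon$. By Lemma 5.1(ii), they cannot yield a gap larger than $O(\beta\varepsilon^3)$. The hazard condition in (5) excludes this law. Hazard rates were used earlier by Berenhaut and Lund [3], under additional assumptions on the increments. Our upper bound on the hazard rate holds automatically.

In the atomic case, Baxendale showed that the power $(1-\lambda)^3$ is right and noted that his coefficient $e^2\beta/(8(K-1))$ is not optimal. Theorem 1.3(iii) gives the optimal coefficient. His example corresponds to $q=1-\beta$. Differentiation shows that this is the minimizer when $K-\beta\ge e(1-\beta)$. It is not the minimizer when $K$ is close to $1$, as the choice $q=K-1$ shows.

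7.2. *Spectral methods and optimal bounds.* The resolvent identity behind Proposition 4.2 is standard; see [10]. Hervé and Ledoux [5, 6] derive spectral bounds from drift and minorization by operator methods. Taking the convex hull of the values of an eigenfunction, as in Section 4, is the idea used by Dmitriev and Dynkin [4] and Karpelevich [8] for stochastic matrices of a given order.

For reversible positive chains, Qin and Hobert [11] showed that Theorem 1.3 of [1] is nearly optimal; see also Jerison [7]. The rate there is the regeneration rate of Roberts and Tweedie [12]. Our $1/R_0$ is the version of that rate which respects the integrality of return times. Without reversibility, the set $Z$ must also be taken into account.

7.3. *Limitations.* The exact rate in Theorem 1.1 is at least as good as every bound depending only on the four constants, but it is not a closed formula. The explicit rate in Theorem 1.2 has not been tuned for moderate $\beta$, where earlier formulas can be better by a bounded factor. We have not evaluated $c_0$, or the analogue of the coefficient in Theorem 1.3(iii) for $\varepsilon<1$.

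**8. Numerical examples.** Let $\lambda=0.9$, $K=3$ and $\beta=\varepsilon=10^{-3}$. Then $a\approx11.43$, $p_0\approx11.98$ and $\kappa\approx1.34\times10^{-4}$. The resulting gaps are as follows.

| Method | Gap |
|---|---|
| Theorem 1.1 of [1] | about $10^{-16}$ |
| Theorem 1.2 | $1.18\times10^{-8}$ |
| Leading term of $1-\rho_*$ in Theorem 1.3(i) | $1.41\times10^{-8}$ |

For an atom with $\beta=1/2$ and $K=2$, the coefficient of $(1-\lambda)^3$ in [1] is $e^2/16\approx0.46$. The optimal coefficient is $4\pi^2/\log^33\approx29.8$.

## APPENDIX

Let $P_0=\mathbf 1_{S\setminus C}P$, and let $\tau'$ be the first time $n\ge0$ at which the chain is in $C$. Since $P_0^n1\le\lambda^nV$, this time is almost surely finite. Iterating $V\ge\mathbf 1_C+RP_0V$ gives the standard bounds

$$\mathbf E^xR^{\tau'}\le V(x)\quad(x\in S),\qquad\mathbf E^xR^{\tau-1}\le K\quad(x\in C).\tag{18}$$

Because $\tilde P=P$ off $C$, all the $U_j$ are finite.

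PROOF OF PROPOSITION 4.1. For $x\in C$ and any function $\phi\ge0$,

$$\mathbf E^x\phi(\tau)=\varepsilon\mathbf E\phi(U_1)+(1-\varepsilon)\tilde{\mathbf E}^x\phi(\tau).\tag{19}$$

(i) Let $\chi_0$ be the law of $(U_1,\tilde X_{U_1})$ given $U_1=1$. Since $\varepsilon\mathbf P(U_1=1)\ge\beta$, the required decomposition exists; take $\chi=\chi_0$ if $\beta=\varepsilon$. Put $A=\int R^{n-1}d\chi$ and $B=\sup_{x\in C}\tilde{\mathbf E}^xR^{\tau-1}$. This pair is admissible by (18) and (19).

(ii) Consider a law in $\mathcal P_K$ with mass at least $\beta$ at $1$. Removing mass $\beta$ there and normalizing leaves a law $w$ with $\sum w_nR^n\le R^a$. By Jensen's inequality, the original law has mean at most $m$, and its generating function is at most $\ell(r)$ for $1\le r\le R$.

This applies to the law with generating function $\varepsilon r+\omega(r)$, which gives the first assertion. It also applies to the law of $\tau$ from any $x\in C$. Put $f=\mathbf Er^{U_1}\ge r$ and $g=\sup_{x\in C}\tilde{\mathbf E}^xr^\tau$. By (19), $\varepsilon f+(1-\varepsilon)g\le\ell(r)$. Summing over the values of $N$,

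$$b(r)\le\frac{\varepsilon f}{1-(1-\varepsilon)g}\le\frac{\varepsilon f}{\varepsilon f+1-\ell(r)}\le1+\frac{\ell(r)-1}{\varepsilon r+1-\ell(r)}.$$

(iii) Conditioning on $N$ and using (19),

$$\mathbf E\phi(\xi)=\varepsilon\mathbf E\phi(U_1)+\sum_{j\ge1}\varepsilon(1-\varepsilon)^j\,\mathbf E\big[\tilde{\mathbf E}^{\tilde X_{U_j}}\phi(\tau)\big]=\mathbf E\big[\mathbf E^{\tilde X_T}\phi(\tau)\big].$$

Hence $\mathbf ER^{\xi-1}\le K$ and $\mathbf E\xi\le m$.

The law of $U_{N-1}$ is the mixture of the point mass at $0$ and the law of $T$, with weights $\varepsilon$ and $1-\varepsilon$. Since $\mathbf ET<\infty$ by (ii), we get $\mathbf E\xi=\varepsilon\mathbf ET$. The same observation, together with

$$|1-e^{i\theta\xi}|^2\le2|1-e^{i\theta T}|^2+2|1-e^{i\theta U_{N-1}}|^2,$$

gives $\mathbf E[1-\cos\theta\xi]\le4G(\theta)$.

Finally, $\mathbf ER^{\xi-1}\le K$ implies $\mathbf P(\xi=1)\ge(1-\lambda K)/(1-\lambda)$. Combining this with $b_1\ge\beta$ gives $G(\theta)\ge\hat\beta(1-\cos\theta)$. □

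PROOF OF PROPOSITION 4.2. We work on the space of measurable complex functions with finite norm $\sup|g|/V$. Put

$$H_z=\sum_{n\ge0}z^nQ^n,\qquad J=\sum_{n\ge0}r^nP_0^n,\qquad Q_1=\mathbf 1_CQ.$$

Since $Q=P_0+Q_1$, we have $H_r=J\sum_{j\ge0}(rQ_1J)^j$. By (A2), (18) and Proposition 4.1(i),

$$JV\le\frac V{1-r\lambda},\qquad J\mathbf 1_C\le V,\qquad Q_1V\le K\mathbf 1_C,\qquad rQ_1J\mathbf 1_C\le\omega(r)\mathbf 1_C.$$

Using also $H_r=J+rH_rQ_1J$, we obtain

$$H_r\mathbf 1_C\le\frac V{1-\omega(r)},\qquad H_rV\le\frac V{1-r\lambda}\Big(1+\frac{rK}{1-\omega(r)}\Big).\tag{20}$$

Thus $H_z$ is holomorphic in $|z|<R_0$. As $b(z)=\varepsilon z\,\nu H_z\mathbf 1_C$ and $\varepsilon\nu(V)\le K$, the bound on $b(r)$ follows.

Since $P-Q$ has rank one,

$$(I-zP)^{-1}=H_z+\frac{\varepsilon z}{1-b(z)}\,(H_z\mathbf 1_C)\otimes(\nu H_z).$$

By (20), this operator has norm at most $M$ on $|z|=r$. Its only singularity inside the circle is a simple pole at $1$. Because $\varepsilon H_1\mathbf 1_C=H_1(I-Q)1=1$, the residue there is $-1\otimes\pi$, where $\pi=\nu H_1/b'(1)$. Cauchy's formula gives

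$$P^n-1\otimes\pi=\frac1{2\pi i}\oint_{|z|=r}z^{-n-1}(I-zP)^{-1}\,dz,$$

and (1) follows. By (20), $\pi(V)<\infty$. The convergence in (1) shows that $\pi$ is an invariant probability and that it is the only one. □
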